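\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Spectrum of a Random Hopping Matrix\\
in the Unit Disc: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of
Chandler-Wilde and Davies that the spectrum of a Feinberg-Zee random
hopping matrix almost surely contains every point of the closed unit disc
outside the intersection of two ellipses. The proof uses no spectral
theory of periodic operators, and treats the matrices with and without a
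spectral hole together. A separate, equally short argument shows that the
hole is exactly this intersection, as those authors conjectured.
\end{abstract}

\section{Introduction}\label{intro}

Feinberg and Zee \cite{FZ} proposed a non-self-adjoint model of a particle
hopping on the integers with amplitudes of random sign. We study it in the
form used by Chandler-Wilde and Davies \cite{CD}. Fix $\sig\in(0,1]$, write
$\Omega_\sig=\{\pm\sig\}^{\Z}$, and associate with each $c\in\Omega_\sig$
the bounded operator on $\ell^2(\Z)$ given by
\[
(A_cf)_n=f_{n+1}+c_nf_{n-1}.
\]
In the random model the $c_n$ are chosen independently from one
distribution, which gives positive probability to both signs.

For $\sig=1$, Chandler-Wilde, Chonchaiya and Lindner \cite{CCL} showed that
the closed unit disc lies in $\Spec(A_c)$ almost surely. They constructed
bounded eigenfunctions from polynomials whose coefficients form a
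Sierpinski triangle. For $\sig<1$ the spectrum avoids a neighbourhood of the
origin, and the corresponding statement involves the sets
\begin{equation}\label{ellipse}
E_\tau=\{\lam\in\C:|\lam-\tau\overline{\lam}|<1-\sig^2\}
\quad(\tau=\pm\sig),\qquad H_\sig=E_\sig\cap E_{-\sig}.
\end{equation}
These are empty if $\sig=1$. If $\sig<1$ and $\lam=x+iy$ then
$\lam-\tau\overline{\lam}=(1-\tau)x+i(1+\tau)y$, so that
\[
E_\tau=\Big\{x+iy:\frac{x^2}{(1+\tau)^2}+\frac{y^2}{(1-\tau)^2}<1\Big\},
\]
in agreement with the definition in \cite{CD}. The main theorem of that
paper, \cite[Theorem~27]{CD}, asserts that for $0<\sig<1$ one has, almost
surely,
\begin{equation}\label{inclusion}
\{\lam:|\lam|\leq 1\}\setminus H_\sig\subseteq\Spec(A_c).
\end{equation}

Two proofs appear in \cite{CD}. The first establishes a square root
relation between spectra, and uses it to compute the spectral curves of
operators with arbitrarily long periods. The second derives a trace
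identity for transfer matrices from the polynomials of \cite{CCL}. Both then
pass through the Floquet theory of periodic operators. For $\sig=1$ the
square root relation was later extended to other polynomials by Hagger
\cite{H1}, and Chandler-Wilde and Hagger \cite{CH} deduced that the spectrum
contains the disc of radius $1.1$; these papers take the result for the unit
disc as an input. Outer bounds on the spectrum for all $\sig$ are given in
\cite{H2}. We know of no proof of \eqref{inclusion} for $\sig<1$ besides the
two in \cite{CD}.

In Theorem~\ref{main} we prove \eqref{inclusion} for all $\sig\in(0,1]$. We
borrow two ideas from \cite{CD}: a substitution on sequences of signs, and
the use of a constant sequence on the negative half-axis. The simplification
comes from applying the substitution not to spectra but to the property that
every solution on a half-axis decays. This property passes from
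$(\lam^2,\sig^2)$ to $(\lam,\sig)$, and it holds by the triangle inequality
once $|\lam|+\sig<1$. There is therefore no spectrum to compute, and no need
for periodicity, transfer matrices or the spectral theory of $A_c^2$. An
exponential weight lets the same argument cover the unit circle, the boundary
of $H_\sig$ and the case $\sig=1$.

It was conjectured in \cite{CD}, on numerical evidence, that $H_\sig$
contains no spectrum. Theorem~\ref{hole} proves this; we have not found an
earlier proof. It plays no part in the proof of Theorem~\ref{main}.

Following Davies \cite{D}, call $a\in\Omega_\sig$ pseudo-ergodic, and write
$a\in\cE_\sig$, if every finite word in the letters $\pm\sig$ occurs as a
block of consecutive entries of $a$. A random sequence has this property
almost surely, because there are countably many words and each has a fixed
positive chance of occupying each of infinitely many independent blocks.
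It is thus enough to prove \eqref{inclusion} for pseudo-ergodic sequences.
All that we need about them is the following standard fact, which goes back
to \cite{D}.

\begin{proposition}\label{translate}
If $a\in\cE_\sig$ and $\lam\notin\Spec(A_a)$ then there exists $\delta>0$
such that $\|(A_c-\lam)f\|\geq\delta\|f\|$ for all $c\in\Omega_\sig$ and
all $f\in\ell^2(\Z)$.
\end{proposition}

\begin{proof}
Put $\delta=\|(A_a-\lam)^{-1}\|^{-1}$. By density we may assume that $f$ has
finite support. Then $A_cf$ involves only a finite block of $c$, and this
block occurs in $a$. For a suitable translate $g$ of $f$ we therefore have
$\|(A_c-\lam)f\|=\|(A_a-\lam)g\|\geq\delta\|g\|=\delta\|f\|$.
\end{proof}

\section{Solutions on the two half-axes}\label{halfaxes}

This section contains one lemma for each half-axis. The substitution
\eqref{substitution} in the first is, up to its initial sign, the map
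$\Gamma_{\sig,+}$ of \cite[Lemmas~5 and~18]{CD}, which is in turn related to
the sequence used in \cite{CCL}.

\begin{lemma}\label{decay}
If $|\lam|<1$ and $0<\sig<1$ then there exist
$c_1,c_2,\ldots\in\{\pm\sig\}$ such that every solution $(f_n)_{n\geq 0}$ of
\begin{equation}\label{recurrence}
f_{n+1}+c_nf_{n-1}=\lam f_n\qquad(n\geq 1)
\end{equation}
is square summable.
\end{lemma}

\begin{proof}
We use induction on the least integer $k\geq 0$ for which
$|\lam|^{2^k}+\sig^{2^k}<1$. If $k=0$ then any signs will do, because
\[
|f_{n+1}|\leq(|\lam|+\sig)\max(|f_n|,|f_{n-1}|)
\]
forces exponential decay.

If $k\geq 1$ then $\lam\neq 0$, and the inductive hypothesis provides
$b_1,b_2,\ldots\in\{\pm\sig^2\}$ with the stated property for the pair
$(\lam^2,\sig^2)$. Define $c_n\in\{\pm\sig\}$ by
\begin{equation}\label{substitution}
c_1=\sig,\qquad c_{2n}=b_n/c_{2n-1},\qquad c_{2n+1}=-c_{2n}\qquad(n\geq 1).
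\end{equation}
If $f$ solves \eqref{recurrence} then, for all $n\geq 1$,
\begin{align*}
\lam^2f_{2n}&=\lam f_{2n+1}+c_{2n}\lam f_{2n-1}\\
&=f_{2n+2}+(c_{2n+1}+c_{2n})f_{2n}+c_{2n}c_{2n-1}f_{2n-2}\\
&=f_{2n+2}+b_nf_{2n-2}.
\end{align*}
The sequence $(f_{2n})_{n\geq 0}$ is therefore square summable, by the choice
of $b$. So is $(f_{2n+1})_{n\geq 0}$, because
$f_{2n+1}=\lam^{-1}(f_{2n+2}+c_{2n+1}f_{2n})$.
\end{proof}

The second lemma supplies a solution $z^n$ that is bounded on the negative
half-axis. It is one direction of the classical Schur-Cohn test for a
quadratic; compare \cite[Lemma~19]{CD}.

\begin{lemma}\label{root}
If $0<\sig\leq 1$, $\tau=\pm\sig$ and $\lam\notin E_\tau$ then the equation
$z^2+\tau=\lam z$ has a root with $|z|\geq 1$.
\end{lemma}

\begin{proof}
The roots $z,\,w$ satisfy $z+w=\lam$ and $zw=\tau$. Suppose that both have
modulus less than $1$. Then $\sig<1$, and $(1-|z|)(1-|w|)>0$ gives
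$|z|+|w|<1+\sig$. Hence
\[
|\lam-\tau\overline{\lam}|=\big|z(1-|w|^2)+w(1-|z|^2)\big|
\leq(|z|+|w|)(1-\sig)<1-\sig^2,
\]
which contradicts $\lam\notin E_\tau$.
\end{proof}

\section{Proof of the main theorem}\label{mainproof}

We now join the two half-axes to obtain approximate eigenvectors.

\begin{theorem}\label{main}
If $0<\sig\leq 1$ and $a\in\cE_\sig$ then
\[
\{\lam:|\lam|\leq 1\}\setminus H_\sig\subseteq\Spec(A_a).
\]
In particular \eqref{inclusion} holds almost surely.
\end{theorem}

\begin{proof}
Let $|\lam|\leq 1$ and $\lam\notin H_\sig$. Choose $\tau=\pm\sig$ with
$\lam\notin E_\tau$, let $z$ be the root given by Lemma~\ref{root}, and fix
$t\in(0,1)$. Define $c\in\Omega_\sig$ by putting $c_n=\tau$ for $n\leq 0$ and
letting $(t^2c_n)_{n\geq 1}$ be the sequence given by Lemma~\ref{decay} for
the pair $(t\lam,t^2\sig)$.

Put $u_n=z^n$ for $n\leq 1$. The equation
\begin{equation}\label{eigen}
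u_{n+1}+c_nu_{n-1}=\lam u_n
\end{equation}
then holds for $n\leq 0$, and we define $u_2,u_3,\ldots$ so that it holds for
all $n$. Let $f_n=t^{|n|}u_n$. We have $f_0=1$ and $|f_n|\leq t^{|n|}$ for
$n\leq 0$, while
\[
f_{n+1}+t^2c_nf_{n-1}=t\lam f_n\qquad(n\geq 1).
\]
By the choice of $c$, $f$ is a non-zero element of $\ell^2(\Z)$.

Multiplying \eqref{eigen} by $t^{|n|}$ gives
\[
((A_c-\lam)f)_n=\big(1-t^{|n|-|n+1|}\big)f_{n+1}
+c_n\big(1-t^{|n|-|n-1|}\big)f_{n-1}.
\]
Each exponent here equals $\pm 1$, so
\[
\|(A_c-\lam)f\|\leq 2(t^{-1}-1)\|f\|.
\]
Since $t$ may be taken arbitrarily close to $1$,
Proposition~\ref{translate} shows that $\lam\in\Spec(A_a)$.
\end{proof}

\section{The hole in the spectrum}\label{holesection}

We finish by showing that no point of $H_\sig$ can be added to the left-hand
side of \eqref{inclusion}. The argument is an energy estimate with multiplier
$A_{-c}f$.

\begin{theorem}\label{hole}
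If $0<\sig<1$ then $\Spec(A_c)\cap H_\sig=\emptyset$ for every
$c\in\Omega_\sig$. Consequently, for every $a\in\cE_\sig$,
\[
\Spec(A_a)\cap\{\lam:|\lam|\leq 1\}=\{\lam:|\lam|\leq 1\}\setminus H_\sig.
\]
\end{theorem}

\begin{proof}
Let $\lam\in H_\sig$. By \eqref{ellipse} the number
$m=\max_{\tau=\pm\sig}|\lam-\tau\overline{\lam}|$ is less than $1-\sig^2$.
For $f\in\ell^2(\Z)$ we have
\[
\Re\langle A_cf,A_{-c}f\rangle
=\sum_n\big(|f_{n+1}|^2-\sig^2|f_{n-1}|^2\big)=(1-\sig^2)\|f\|^2.
\]
Conjugating the second sum below and shifting its index, we also have
\begin{align*}
\Re\langle\lam f,A_{-c}f\rangle
&=\Re\sum_n\lam f_n\overline{f_{n+1}}
-\Re\sum_n c_n\lam f_n\overline{f_{n-1}}\\
&=\Re\sum_n(\lam-c_{n+1}\overline{\lam})f_n\overline{f_{n+1}}
\;\leq\; m\|f\|^2.
\end{align*}
The operator $T=A_{-c}^*(A_c-\lam)$ thus satisfies
$\Re\langle Tf,f\rangle\geq(1-\sig^2-m)\|f\|^2$. Both $T$ and $T^*$ are
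therefore bounded below, and $T$ is invertible. The operator $A_{-c}$ is also
invertible, since it differs from a unitary shift by an operator of norm
$\sig<1$. Hence $A_c-\lam$ is invertible. The last assertion now follows from
Theorem~\ref{main}.
\end{proof}

\end{document}
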